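\documentclass[reqno,11pt]{article}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[pdfborder={0 0 0}]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\lleq}{\prec}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\renewcommand{\d}{{\mathrm d}}

\title{The abstract Lewy-Stampacchia inequality via a concave minorant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\begin{abstract}
We give a short proof of the abstract Lewy-Stampacchia inequality of Gigli and Mosconi, under their original assumptions. We exhibit a concave function which touches the energy from below at the minimizer: any continuous affine function lying between the two has the required subgradient as its slope. The same argument provides one subgradient satisfying the upper and the lower bound together.
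\end{abstract}
\tableofcontents

\section{Introduction}
Let $\bar u$ minimize the Dirichlet energy among the functions lying between two obstacles $\varphi\leq\psi$. The Lewy-Stampacchia inequality, which for a single obstacle goes back to \cite{LS70}, controls the Laplacian of $\bar u$ by those of the obstacles:
\begin{equation}\label{eq:classical}
\Delta\varphi\land0\leq\Delta\bar u\leq\Delta\psi\lor0.
\end{equation}

Estimates of this kind are known for many operators, see for instance \cite{Troianiello}, \cite{RT} and \cite{SV}. Direct arguments are available in particular cases, such as \cite{Gustafsson} for the Laplacian and \cite[Lemma 8.1]{LiLi} for $\Delta+2$ on the sphere. Gigli and Mosconi \cite[Theorem 2.4]{GM} found a version for convex, possibly non-differentiable, functionals $E$ on a topological vector lattice, in which the only link required between $E$ and the order is submodularity:
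\begin{equation}\label{eq:sub}
E(u\lor v)+E(u\land v)\leq E(u)+E(v)\qquad\text{for all }u,v.
\end{equation}
Their result is Theorem \ref{thm:LS} below. One half of it says that for a subgradient $w^*$ of $E$ at $\varphi$ there is a subgradient at $\bar u$ bounded above by $\ell:=w^*\lor0$; the other half is symmetric.

The only earlier proof we know in this generality is the one in \cite{GM}. It introduces a second obstacle problem, with energy $E-\ell$ and with $\bar u$ itself as upper obstacle. Two arguments by contradiction show that $\bar u$ solves this problem, and the optimality condition is then translated back to $E$. On this route one also has to know that $\ell$ is continuous and that the new constraint admits a multiplier.

The aim of this note is to dispense with the second problem. Our proof consists of the inequality
\begin{equation}\label{eq:key}
E(u)\geq E(\bar u)-\ell\big((\varphi-u)^+\big)\qquad\text{for every $u$ below }\psi,
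\end{equation}
which takes one line to check, and of one separation of convex sets. The right-hand side of \eqref{eq:key} is concave, and it is \emph{constant between the obstacles}. For this reason the assumptions of the theorem, just as they stand, allow us to put a continuous affine function between the two sides. Its slope is the subgradient we want. Neither the continuity of $\ell$ nor a condition on a new constraint is needed. This saves more than a routine check, since the assumptions guarantee neither of them: see the comments after Theorem \ref{thm:LS}.

\bigskip

The ingredients have precedents. Applying \eqref{eq:sub} to the pair $u,\varphi$, together with the subgradient inequality at $\varphi$, is the idea of \cite{GM}. Inequality \eqref{eq:key} says that $\ell((\varphi-u)^+)$ is an exact penalty for the lower obstacle. For the Dirichlet energy, and with a constant $\mu\geq-\Delta\varphi$ in place of $\ell$, exactness was proved with the same truncation by Tran, Schaeffer, Feldman and Osher \cite[Section 3]{TSFO}. Approximate penalties weighted by $(-\Delta\varphi)^+$ are a classical tool for \eqref{eq:classical}, see e.g.\ \cite{PV}. Finally, the separation step is the textbook sandwich form of the Hahn-Banach theorem. Our contribution is the observation that the exact penalty and the sandwich theorem together give the whole abstract statement.

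The proof is contained in Section \ref{se:abstract}. In Section \ref{se:appl} we record two by-products.

\section{The abstract Lewy-Stampacchia inequality}\label{se:abstract}
\subsection{Topological vector lattices}
We work in the setting of \cite{GM}. Thus a \emph{topological vector lattice} $(B,\tau,\lleq)$ is a real vector lattice with a Hausdorff locally convex vector topology, no compatibility between $\tau$ and the (non-strict) order $\lleq$ being required. We write $P$ for the positive cone, $[\varphi,\psi]:=\{u:\varphi\lleq u\lleq\psi\}$ and $u^+:=u\lor0$. The map $u\mapsto u^+$ is increasing. It is also convex with respect to the order, because for $\lambda\in[0,1]$ the element $\lambda u^++(1-\lambda)v^+$ dominates both $0$ and $\lambda u+(1-\lambda)v$.

For linear functionals on $B$, continuous or not, $l\lleq m$ means that $l\leq m$ on $P$. Let $B^*$ be the topological dual, $P^*$ the set of its positive elements and $B^*_\lleq:=P^*-P^*$. For $w^*\in B^*_\lleq$ the supremum $w^*\lor0$ is defined by the Riesz-Kantorovich formula
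\[
(w^*\lor0)(v):=\sup_{z\in[0,v]}\la w^*,z\ra,\qquad v\in P.
\]
It is the least linear functional dominating $w^*$ and $0$, see \cite[Chapter 1]{AB}. Likewise $w^*\land0:=-((-w^*)\lor0)$.

Given $E:B\to\R\cup\{+\infty\}$, we put ${\rm dom}\,E:=\{E<+\infty\}$. We write $x^*\in\partial E(u)$ when $x^*\in B^*$, $u\in{\rm dom}\,E$ and $E(v)\geq E(u)+\la x^*,v-u\ra$ for every $v\in B$. We call $E$ \emph{submodular} if it satisfies \eqref{eq:sub}.

The one tool we need from convex analysis is the following standard fact (compare \cite[Theorem 1]{Rockafellar}, and see \cite{Simons} for variants). It does not involve the order. The usual proof is included for completeness.

\begin{theorem}[Sandwich theorem]\label{thm:sandwich}
Let $E:B\to\R\cup\{+\infty\}$ be convex and $G:B\to\R\cup\{-\infty\}$ concave, with $G\leq E$. Suppose that at some point $u_0$ both are finite and one of them is continuous. Then $G\leq h\leq E$ for some continuous affine $h:B\to\R$.
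\end{theorem}
\begin{proof}
Replacing $(E,G)$ by $(-G,-E)$ if necessary, let $E$ be continuous at $u_0$. The convex subsets $\{t>E(u)\}$ and $\{t\leq G(u)\}$ of $B\times\R$ are disjoint. The first has $(u_0,E(u_0)+1)$ as an interior point and the second contains $(u_0,G(u_0))$. By the Hahn-Banach theorem, two disjoint non-empty convex sets, one of which has an interior point, are separated by a closed hyperplane. This hyperplane is not vertical, for otherwise it would contain $\{u_0\}\times\R$, and with it an interior point of the first set. Hence it is the graph of the required $h$.
\end{proof}

\subsection{Statement and proof of the inequality}

\begin{theorem}[Abstract Lewy-Stampacchia inequality, \cite{GM}]\label{thm:LS}
Let $E:B\to\R\cup\{+\infty\}$ be convex and submodular on a topological vector lattice $(B,\tau,\lleq)$. Let $\varphi\lleq\psi$ and let $\bar u$ minimize $E$ on $[\varphi,\psi]$. Suppose that
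\begin{equation}\label{eq:hyp}
\text{some $u_0\in{\rm dom}\,E\cap[\varphi,\psi]$ is interior to $[\varphi,\psi]$ or is a continuity point of $E$.}
\end{equation}
Then:
\begin{itemize}
\item[a)] for every $w_1^*\in\partial E(\varphi)\cap B^*_\lleq$ there is $x_1^*\in\partial E(\bar u)\cap B^*_\lleq$ with $x_1^*\lleq w_1^*\lor0$;
\item[b)] for every $w_2^*\in\partial E(\psi)\cap B^*_\lleq$ there is $x_2^*\in\partial E(\bar u)\cap B^*_\lleq$ with $w_2^*\land0\lleq x_2^*$.
\end{itemize}
\end{theorem}
\begin{proof}
Reversing the order of $B$ preserves the assumptions and exchanges (a) and (b), so we prove (a). Given $w_1^*$, we have $E(\bar u)\leq E(\varphi)<+\infty$. Put $\ell:=w_1^*\lor0$ and
\[
G(u):=\begin{cases}
E(\bar u)-\ell\big((\varphi-u)^+\big)&\text{if }u\lleq\psi,\\
-\infty&\text{otherwise.}
\end{cases}
\]
As $\ell$ is positive, $G$ is concave. If $u\lleq\psi$, then $u\lor\varphi\in[\varphi,\psi]$, while $u\land\varphi=\varphi-(\varphi-u)^+$. Hence submodularity, the minimality of $\bar u$ and $w_1^*\in\partial E(\varphi)$ give
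\[
E(u)+E(\varphi)\ \geq\ E(u\lor\varphi)+E(u\land\varphi)\ \geq\ E(\bar u)+E(\varphi)-\la w_1^*,(\varphi-u)^+\ra .
\]
Since $w_1^*\lleq\ell$, this shows that $G\leq E$.

On $[\varphi,\psi]$ the function $G$ equals the constant $E(\bar u)$. So at the point $u_0$ of \eqref{eq:hyp} both $G$ and $E$ are finite and one of them is continuous, and Theorem \ref{thm:sandwich} applies. The affine function it provides has value $G(\bar u)=E(\bar u)$ at $\bar u$. Thus, for some $x_1^*\in B^*$,
\[
G(u)\ \leq\ E(\bar u)+\la x_1^*,u-\bar u\ra\ \leq\ E(u)\qquad\forall u\in B.
\]
The right inequality says that $x_1^*\in\partial E(\bar u)$. The left one, at $u=\bar u-v$ with $v\in P$, gives
\[
\la x_1^*,v\ra\leq\ell\big((\varphi-\bar u+v)^+\big)\leq\ell(v),
\]
that is, $x_1^*\lleq\ell$. Finally, if $w_1^*=p^*-q^*$ with $p^*,q^*\in P^*$, then $x_1^*\lleq\ell\lleq p^*$, so that $x_1^*=p^*-(p^*-x_1^*)\in B^*_\lleq$.
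\end{proof}

We comment on the two steps of the original argument which have disappeared, referring to the arXiv version of \cite{GM}. Neither causes any trouble in the applications given there, where $E$ is a continuous functional on a Sobolev space.
\begin{itemize}
\item[i)] In \cite{GM} the optimality condition is applied on the set $\{u:u\lleq\bar u\}$, which calls for \eqref{eq:hyp} with this set in place of $[\varphi,\psi]$. That does not follow from \eqref{eq:hyp}. Take $B=\R$, $[\varphi,\psi]=[0,1]$, and $E(u)=u$ for $u\geq0$, $E(u)=+\infty$ for $u<0$. Both alternatives in \eqref{eq:hyp} hold at $u_0=1/2$. However $\bar u=0$, and ${\rm dom}\,E$ meets $\{u\leq0\}$ only at its endpoint, where $E$ is discontinuous.

\item[ii)] In \cite{GM} the functional $\ell$ is treated as an element of $B^*$, in order to write $\partial(E-\ell)=\partial E-\ell$. In general it is not continuous. Give $C([-1,1])$ the pointwise order and the weak topology induced by the functionals $u\mapsto\int_{-1}^1pu\,\d t$, with $p$ a polynomial. This topology is Hausdorff, and $B^*$ consists of exactly these functionals. The polynomial $t=(1+t)-1$ belongs to $B^*_\lleq$, but its positive part has density $t^+$, which is not a polynomial. In the proof above the continuity of $x_1^*$ comes from \eqref{eq:hyp} alone. Notice also that $x_1^*\lleq\ell$ implies $x_1^*\lleq y^*$ for every $y^*\in B^*$ dominating $w_1^*$ and $0$. So the theorem remains true if suprema and infima are taken within $B^*_\lleq$, whenever they exist there.
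\end{itemize}

\section{Applications}\label{se:appl}
\subsection{The differentiable case}
If $E$ is G\^ateaux differentiable at $\bar u$, even the separation can be omitted. Indeed, for $v\in P$ and $t>0$ the inequality $G\leq E$ gives
\[
E(\bar u)-E(\bar u-tv)\leq\ell\big((\varphi-\bar u+tv)^+\big)\leq t\,\ell(v).
\]
Dividing by $t$ and letting $t\downarrow0$ we obtain $E'(\bar u)\lleq w_1^*\lor0$, and the lower bound is symmetric. For $E(u)=\frac12\int_\Omega|\nabla u|^2$ on $W^{1,2}_0(\Omega)$ we have $E'=-\Delta$, and we recover \eqref{eq:classical} for obstacles with $\Delta\varphi,\Delta\psi\in B^*_\lleq$.

\subsection{One subgradient for both bounds}
When $E$ is not differentiable, the subgradients $x_1^*$ and $x_2^*$ of Theorem \ref{thm:LS} may be different. Penalizing both obstacles shows that they can be taken equal.

\begin{theorem}[Two-sided inequality]
Under the assumptions of Theorem \ref{thm:LS}, let $w_1^*\in\partial E(\varphi)\cap B^*_\lleq$ and $w_2^*\in\partial E(\psi)\cap B^*_\lleq$. Then there is $x^*\in\partial E(\bar u)\cap B^*_\lleq$ with
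\[
w_2^*\land0\lleq x^*\lleq w_1^*\lor0.
\]
If $B$ is a Banach lattice, this holds without assumption \eqref{eq:hyp}.
\end{theorem}
\begin{proof}
Let $\ell$ and $G$ be as before, and recall that \eqref{eq:hyp} was not used to prove $G\leq E$. Put $m:=w_2^*\land0$ and
\[
H(u):=E(\bar u)-\ell\big((\varphi-u)^+\big)+m\big((u-\psi)^+\big),\qquad u\in B.
\]
This function is concave and equals $E(\bar u)$ on $[\varphi,\psi]$. From $\varphi\lleq\psi$ we get $(\varphi-u\land\psi)^+=(\varphi-u)^+$, hence for every $u\in B$
\[
\begin{split}
E(u)+E(\psi)&\geq E(u\land\psi)+E(u\lor\psi)\\
&\geq G(u\land\psi)+E(\psi)+\la w_2^*,(u-\psi)^+\ra\geq H(u)+E(\psi).
\end{split}
\]
Thus $H\leq E$. Under \eqref{eq:hyp}, Theorem \ref{thm:sandwich} applies as before. In a Banach lattice it applies with $u_0=\bar u$, because the map $u\mapsto u^+$ and all positive linear functionals are continuous, and therefore so is $H$. In both cases we find $x^*\in\partial E(\bar u)$ with $H(u)\leq E(\bar u)+\la x^*,u-\bar u\ra$ for all $u$. Choosing $u=\bar u\pm v$ with $v\in P$ yields
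\[
m(v)\leq m\big((\bar u+v-\psi)^+\big)\leq\la x^*,v\ra\leq\ell\big((\varphi-\bar u+v)^+\big)\leq\ell(v).
\]
As in the proof of Theorem \ref{thm:LS}, $x^*\lleq\ell$ implies $x^*\in B^*_\lleq$.
\end{proof}

\end{document}
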